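\documentclass[english]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{{\C^n}}
\newcommand{\bB}{{\bf B}}
\newcommand{\cB}{\overline{\bf B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dlt}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\kp}{\kappa}
\newcommand{\omg}{\omega}
\newcommand{\sgm}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Distance between levels of entire functions]{On the distance between the levels of entire functions and local Lipschitz triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32A15 32S15 32T05 32W05}
\keywords{entire functions, bi-Lipschitz trivialization, analytic hypersurfaces, pseudoconvex domains}

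\begin{document}

\begin{abstract}
Fernandes, Grandjean and Soares proved that a non-constant complex polynomial with a bi-Lipschitz trivial value depends on one variable. We show that the same conclusion holds for every entire function having two non-empty levels at positive distance.

More generally, two analytic hypersurfaces of $\Cn$ at positive distance consist of parallel hyperplanes. Two irreducible hypersurfaces of degree at least $d$, possibly transcendental, come within $O(R^{-1+1/d})$ of each other in the ball of radius $R$, and this is optimal for every $d$. We also characterize the bi-Lipschitz trivial values of entire mappings.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Thom \cite{Tho}, a complex polynomial $f:\Cn\to\C$ is a locally trivial smooth fibration away from finitely many values. The trivializations can almost never be chosen bi-Lipschitz for the Euclidean distance. Say that $f$ is a \emph{function of one variable} if $f=g\circ\lambda$ with $\lambda$ a linear form. Fernandes, Grandjean and Soares \cite{FGS} proved that a non-constant polynomial has a bi-Lipschitz trivial value exactly when it is a function of one variable, and that otherwise its generic levels are at distance zero from each other. Costa, Grandjean and Michalska \cite{CGM} then treated real and complex polynomial mappings. In the complex case, $f:\Cn\to\C^m$ attains a bi-Lipschitz trivial value exactly when it is a linear projection onto $\C^m$ followed by a dominant polynomial mapping.

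Both proofs parameterize branches of the levels at infinity, and so they require the levels to be algebraic. It is also shown in \cite{CGM} that the result fails for smooth real rational functions. This leads to the following problem.

\smallskip\noindent
{\bf Separation of two levels:} \emph{Which entire functions have two non-empty levels at positive distance? For the other functions, how fast must two levels approach each other?}

\smallskip
Let $\cB_R$ be the closed ball of radius $R$ centred at the origin. For non-empty closed subsets $X,Y$ of $\Cn$ we put
$$
\dlt_{X,Y}(R):=\dist(X\cap\cB_R,\,Y).
$$
Writing $X_t:=f^{-1}(t)$, our main result reads as follows.

\smallskip\noindent
{\bf Theorem \ref{thm:main}.} \emph{Let $f:\Cn\to\C$ be an entire function which is not a function of one variable. Then any two non-empty levels of $f$ are at distance zero. Moreover}
$$
\dlt_{X_s,X_t}(R)=O(R^{-1/2})\qquad (R\to\infty)
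$$
\emph{for all $s,t$ outside a set with at most one element. This set is empty when $f$ is a polynomial.}

\smallskip
Neither the exponent $1/2$ nor the number of exceptional values can be improved. The theorem comes from a statement about arbitrary pairs of hypersurfaces, which need not be levels of a common function. A transcendental irreducible hypersurface is given the degree $\infty$.

\smallskip\noindent
{\bf Theorem \ref{thm:hyp}.} \emph{Let $X,Y$ be closed analytic hypersurfaces of $\Cn$. If $\dist(X,Y)>0$, then $X\cup Y$ is a union of parallel hyperplanes. If each of $X,Y$ has an irreducible component of degree at least $d$, where $d\geq2$ is an integer, then $\dlt_{X,Y}(R)=O(R^{-1+1/d})$.}

\smallskip
The first assertion is deduced from Theorem \ref{thm:cyl}: a pseudoconvex domain which contains a neighbourhood of constant width of a closed analytic set of dimension $k$ is invariant under a $k$-dimensional complex space of translations. The same theorem extends the complex case of \cite{CGM} from polynomial mappings to all entire mappings (Theorem \ref{thm:maps}).

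\medskip
Theorem \ref{thm:hyp} is a complex analogue of the strong half-space theorem of Hoffman and Meeks \cite{HoMe}. When $X$ is a line of $\C^2$, its first assertion is classical; it follows from results of Julia, Lelong and Tsuji recalled in \cite{Ere}. For polynomials in two variables, the related question of the growth of the gradient near a level is studied in \cite{ChKr}. Our proofs use H\"ormander's estimates \cite{Hor} with singular weights, a method going back to Bombieri \cite{Bom}. The construction of square integrable holomorphic functions from a bounded plurisubharmonic function in Section 3 is that of Gallagher, Harz and Herbort \cite{GHH}.

\medskip
Section 2 contains the definitions and the examples showing optimality. Section 3 proves Theorem \ref{thm:cyl}. Section 4, the main part of the work, establishes the optimal rate for plane curves. Section 5 passes to any dimension by taking plane sections, and derives the results on functions and mappings.

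\section{Distance between levels and examples}

We write $\bB_r(x)$ for the open ball of centre $x$ and radius $r$, and $\bB_r:=\bB_r(0)$. In $\C$ we write $\Delta_r$ instead of $\bB_r$, and $\Delta:=\Delta_1$. Integrals are taken with respect to Lebesgue measure. For a holomorphic mapping $f:\Cn\to\C^m$ and a subset $\cV$ of $\C^m$, let $X_\cV:=f^{-1}(\cV)$.

\begin{definition}[\cite{FGS,CGM}]
A value $c$ taken by $f$ is \emph{bi-Lipschitz trivial} if there are a neighbourhood $\cV$ of $c$ and a bi-Lipschitz homeomorphism $\Psi:X_c\times\cV\to X_\cV$ with $f(\Psi(x,t))=t$. Subsets of Euclidean spaces carry the ambient distance, and the product carries the sum of the two distances.
\end{definition}

In this case $f$ is Lipschitz on $X_\cV$, so that any two distinct levels over $\cV$ are at positive distance.

\medskip
A \emph{hypersurface} of $\Cn$, $n\geq2$, is a non-empty closed complex analytic subset of pure codimension one; when $n=2$ we call it a \emph{curve}. It is the zero set of an entire function generating its ideal at every point, which we call a \emph{reduced equation}. Its complement is a connected pseudoconvex open set. A hypersurface is \emph{flat} if it is a union of parallel affine hyperplanes.

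Let $X,Y$ be non-empty closed sets. The function $\dlt_{X,Y}$ is non-increasing, hence at most some constant $A$ for large $R$, and then $\dlt_{Y,X}(R+A)\leq\dlt_{X,Y}(R)$. Therefore an estimate
$$
\dlt_{X,Y}(R)=O(R^{-\alpha})
$$
is symmetric in $X$ and $Y$. It is also preserved by affine changes of coordinates and by enlarging $X$ or $Y$, and it is trivial if $X$ meets $Y$. We use these facts freely.

\medskip
The following examples show that our estimates are optimal. They give examples in $\Cn$ when regarded as functions of $n$ variables.

\begin{proposition}\label{prop:ex}
Let $s\neq t$. In each of the following cases, the stated inequality holds for some $a>0$ and all large $R$.
\begin{enumerate}
\item[(i)] If $f(x,y)=y-x^d$, then $\dlt_{X_s,X_t}(R)\geq aR^{-1+1/d}$.
\item[(ii)] If $f(x,y)=y-\cos\sqrt{x}$, then $\dlt_{X_s,X_t}(R)\geq aR^{-1}\log R$.
\item[(iii)] If $f(x,y)=y\exp(xy^k)$ with $k\geq1$, and $s=0$, then $\dlt_{X_s,X_t}(R)\geq aR^{-1/k}$.
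\end{enumerate}
\end{proposition}

\begin{proof}
Let $N:=(X_s\cap\cB_R)+\bB_1$. If $\|df\|\leq M$ on $N$, then $\dlt_{X_s,X_t}(R)\geq\min(1,|s-t|/M)$. In case (i) we have $|x|=O(R^{1/d})$ on $N$, so $M=O(R^{1-1/d})$. In case (ii) we have $|{\rm Im}\sqrt x|\leq\log R+O(1)$ on $N$. Since
$$
\left|\frac{\sin\zeta}{\zeta}\right|=\left|\int_0^1\cos(u\zeta)\,du\right|\leq\int_0^1\cosh(u\,{\rm Im}\,\zeta)\,du,
$$
we can take $M=O(R/\log R)$.

In case (iii) the level $X_0$ is $\{y=0\}$. If $|x|\leq R+1$ and $|y|\leq(R+1)^{-1/k}$, then $|f|\leq e|y|$, which is less than $|t|$ for large $R$.
\end{proof}

The levels in (i) are irreducible of degree $d$. For two irreducible transcendental hypersurfaces, Theorem \ref{thm:hyp} gives $O(R^{-1+\ve})$ for every $\ve>0$, and (ii) shows that $\ve$ cannot be omitted. Example (iii) with $k\geq3$ shows that the exceptional value in Theorem \ref{thm:main} does occur.

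\section{Uniform neighbourhoods of analytic sets}

We abbreviate plurisubharmonic to \emph{psh}. Let $\Omega\neq\Cn$ be a connected pseudoconvex open set. For $v\neq0$ and $z\in\Omega$ let
$$
\rho_v(z):=\sup\{\rho>0: z+tv\in\Omega\mbox{ for all }t\in\Delta_\rho\}.
$$
We recall that $-\log\dist(\cdot,\partial\Omega)$ is psh on $\Omega$, and that $-\log\rho_v$ is psh or identically $-\infty$ \cite[Chapter I, \S7]{Dem}.

We use H\"ormander's theorem in the following form \cite[Theorem 2.2.1$'$]{Hor}. \emph{Let $\vp$ be psh on a pseudoconvex open subset of $\Cn$, with $i\partial\bar\partial\vp\geq\tau\, i\partial\bar\partial|z|^2$ for a positive continuous function $\tau$. For every $\bar\partial$-closed $(0,1)$-form $\eta$ with $\int\tau^{-1}|\eta|^2e^{-\vp}<\infty$, there is a function $u$ with $\bar\partial u=\eta$ and $\int|u|^2e^{-\vp}\leq\int\tau^{-1}|\eta|^2e^{-\vp}$.} It has the following standard consequence.

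\begin{lemma}\label{lem:hor}
Let $\vp$ be psh on a pseudoconvex open set $\Omega\subset\Cn$, and let $B\Subset\Omega$ be an open ball with centre $p$. Assume that $\vp-\tau_0|z|^2$ is psh on $B$ for some $\tau_0>0$, and that $e^{-\vp}$ is locally integrable on $B\setminus\{p\}$ but is integrable on no neighbourhood of $p$. Then there is a holomorphic function $H$ on $\Omega$ with
$$
H(p)=1\quad\mbox{and}\quad\int_{\Omega\setminus B}|H|^2e^{-\vp}<\infty.
$$
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth function with compact support in $B$, equal to $1$ near $p$. For $\ve>0$, the weight $\vp+\ve|z|^2$ admits a function $\tau$ as above with $\tau\geq\tau_0$ on the support of $\theta$. We obtain $u_\ve$ with $\bar\partial u_\ve=\bar\partial\theta$ and
$$
\int_\Omega|u_\ve|^2e^{-\vp-\ve|z|^2}\leq\tau_0^{-1}\int_B|\bar\partial\theta|^2e^{-\vp}<\infty.
$$
The function $u_\ve$ is holomorphic near $p$, so this bound forces $u_\ve(p)=0$. Since $\vp$ is locally bounded above, the holomorphic functions $\theta-u_\ve$, $0<\ve<1$, are bounded in $L^2_{\rm loc}$. Let $H$ be a locally uniform limit of them as $\ve\to0$. Then $H(p)=1$, and Fatou's lemma gives the estimate.
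\end{proof}

\begin{theorem}\label{thm:cyl}
Let $\Omega\subset\Cn$ be a connected pseudoconvex open set. Assume that $\Omega$ contains $Z+\bB_r$, where $r>0$ and $Z$ is a closed analytic subset of $\Cn$ of dimension $k$. Then $\Omega+V=\Omega$ for some complex linear subspace $V$ of dimension $k$.
\end{theorem}

\begin{proof}
The vectors $v$ with $\Omega+\C v=\Omega$ form a linear subspace $V$. Suppose that $\dim V<k$. We may assume that $Z$ has dimension $k$ at the origin. Then $Z\cap V^\perp$ has an irreducible component of positive dimension through the origin. The set $\Omega\cap V^\perp$ is the orthogonal projection of $\Omega$; it is connected, pseudoconvex, and invariant under no complex line of $V^\perp$. Replacing $\Cn$ by $V^\perp$, we are reduced to finding a contradiction when $V=\{0\}$ and $Z$ is irreducible, of positive dimension, and contains $0$.

For $v\neq0$ the function $u_v:=1/\rho_v$ is psh on $\Omega$, and $0\leq u_v\leq|v|/\dist(\cdot,\partial\Omega)$. Since $v\notin V$, the function $-\log\rho_v$ is not identically $-\infty$, so $\rho_v$ is finite almost everywhere. The open set
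$$
\Omega':=\{z\in\Omega:\dist(z,\partial\Omega)>r/2\}
$$
is pseudoconvex and contains $Z+\bB_{r/2}$. For every smooth $\chi\geq0$ with compact support in $\bB_{r/4}$, the convolution $u_v*\chi$ is smooth, psh and bounded on $\Omega'$.

\begin{claim}\label{claim:span}
As $v$ and $\chi$ vary, the linear forms $\partial(u_v*\chi)(0)$ span the dual of $\Cn$.
\end{claim}

\begin{proof}
Otherwise they all vanish on some vector $v\neq0$. For this $v$, the distribution $\sum_i v_i\,\partial u_v/\partial z_i$ vanishes on $\bB_{r/4}$, and so does its conjugate because $u_v$ is real. Hence, whenever $|tv|<r/8$, we have $u_v(z+tv)=u_v(z)$ for almost every $z\in\bB_{r/8}$. Both sides are psh, so the equality holds for every $z\in\bB_{r/8}$. Choose such a $z$ with $\rho_v(z)<\infty$, and choose $t_0$ with $|t_0|=\rho_v(z)$ and $z+t_0v\notin\Omega$. For small $\ve>0$ we get $\rho_v(z+\ve t_0v)\leq(1-\ve)\rho_v(z)$, a contradiction.
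\end{proof}

By Claim \ref{claim:span} there are smooth bounded psh functions $\psi_1,\dots,\psi_n$ on $\Omega'$ such that the forms $\partial\psi_i(0)$ are independent. Then $\psi:=\sum_i e^{\psi_i}$ is smooth, bounded and psh on $\Omega'$, and it is strictly psh near the closure of a ball $B\Subset\Omega'$ centred at $0$. Let $\theta\geq0$ be smooth, with compact support in $B$, and equal to $1$ near $0$. For large $N$, the weight $N\psi+\theta\log|z|^{2n}$ satisfies the hypotheses of Lemma \ref{lem:hor} on $\Omega'$. It is bounded outside $B$, so we obtain a holomorphic function $H\in L^2(\Omega')$ with $H(0)=1$.

The mean value inequality on the balls $\bB_{r/2}(x)$ shows that $H(x)\to0$ as $x\to\infty$ in $Z$. Thus $|H|$ attains a positive maximum on $Z$, and $H$ is a non-zero constant on $Z$ by the maximum principle. Since $Z$ is unbounded, this is a contradiction.
\end{proof}

\section{The plane case}

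The aim of this section is the following estimate.

\begin{theorem}\label{thm:plane}
Let $d\geq2$ be an integer, and let $X,Y$ be irreducible curves of $\C^2$ of degree at least $d$. Then $\dlt_{X,Y}(R)=O(R^{-1+1/d})$.
\end{theorem}

The proof rests on three lemmas. The first uses the degree of $Y$ to construct a holomorphic function $\Phi$ of slow growth on $\C^2\setminus Y$. The second will show that, if $X$ stays too far from $Y$, then $\Phi$ is small near $X$ and vanishes on $X$. The third shows that in this case $X$ has degree less than $d$.

\begin{lemma}\label{lem:growth}
Let $Y$ be an irreducible curve of $\C^2$, let $1/\deg Y<\kp<1$ and let $\ve>0$. There are a holomorphic function $\Phi\not\equiv0$ on $\C^2\setminus Y$ and a constant $C$ such that
$$
\int_{\{|z|\leq R,\ \dist(z,Y)\geq r\}}|\Phi|^2\leq C\,R^{2\kp}\,r^{-2\ve}\qquad\mbox{for all }0<r\leq1\leq R.
$$
\end{lemma}

\begin{proof}
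Fix a regular point $p$ of $Y$, a reduced equation $G$ of $Y$, and $\kp_1$ with $1/\deg Y<\kp_1<\kp$. The restrictions to $Y$ of the polynomials of degree at most $N$ form a vector space of dimension $N\deg Y+O(1)$ if $Y$ is algebraic, and of dimension $(N+1)(N+2)/2$ otherwise. Vanishing at $p$ to order $k$ along $Y$ imposes $k$ linear conditions. Hence for some $N\geq1$ there is a polynomial $P$ of degree at most $N$ whose restriction to $Y$ has a zero of finite order $k>N/\kp_1$ at $p$.

Put $s:=\kp_1/N$, so that $sk>1$. Decreasing $\ve$ only strengthens the lemma, so we may assume that $\ve<1$ and
\begin{equation}\label{eq:threshold}
(s-\ve)k\geq1.
\end{equation}
Consider the weight
$$
\vp(z):=\log|G(z)|^2-2\ve\log\dist(z,Y)+s\log|P(z)|^2+(\kp-\kp_1)\log(1+|z|^2).
$$
The sum of the first two terms is psh on $\C^2\setminus Y$. It tends to $-\infty$ at each point of $Y$, because $|G|/\dist(\cdot,Y)$ is locally bounded. Extended by $-\infty$ on $Y$, it is therefore psh on $\C^2$. So $\vp$ is psh on $\C^2$, and its last term is strictly psh.

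Choose a small ball $B$ centred at $p$ with the following properties. Near $\overline B$ there are holomorphic coordinates $(t,G)$ vanishing at $p$, and $\dist(\cdot,Y)$ is comparable to $|G|$. In $B\setminus\{p\}$ the curve $\{P=0\}$ is smooth and does not meet $Y$. On $B$ the function $e^{-\vp}$ is then comparable to
$$
|G|^{-2(1-\ve)}\,|P|^{-2s}.
$$
The factors of $P$ have multiplicity at most $N$, and $sN<1$, so this function is locally integrable on $B\setminus\{p\}$. On the region $\{|G|\leq|t|^k,\ |t|\leq t_0\}$, with $t_0$ small, we have $|P|=O(|t|^k)$. The integral of $e^{-\vp}$ over this region is therefore at least a positive multiple of $\int_{\Delta_{t_0}}|t|^{-2(s-\ve)k}$, which is infinite by (\ref{eq:threshold}).

Lemma \ref{lem:hor} gives an entire function $H$ with $H(p)=1$ and $\int_{\C^2\setminus B}|H|^2e^{-\vp}<\infty$. Let $\Phi:=H/G$. Since $|P|^{2s}=O((1+|z|^2)^{\kp_1})$, the function
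$$
|\Phi(z)|^2\,\dist(z,Y)^{2\ve}\,(1+|z|^2)^{-\kp}
$$
is integrable on $\C^2\setminus B$. It is also integrable on $B$, where it is $O(|G|^{-2(1-\ve)})$. The estimate follows.
\end{proof}

The next lemma is a mean value inequality along an analytic set. Its constant does not depend on the area or the curvature of the set. The proof follows the method of Ahlfors' version of the Schwarz lemma \cite{Ahl}.

\begin{lemma}\label{lem:mean}
Let $X$ be a curve of $\C^2$, let $0<r\leq R$, and let $\Phi$ be holomorphic near the compact set $T:=(X\cap\cB_R)+\cB_r$. Put $L:=\log(1+9R^2/r^2)$. Then for every $x\in X\cap\cB_{R/2}$,
$$
\int_{\bB_r(x)}|\Phi|^2\leq40\,L\,\frac{r^2}{R^2}\int_T|\Phi|^2.
$$
\end{lemma}

\begin{proof}
We may assume that the left-hand side is positive and that $\int_T|\Phi|^2=1$. Near $K:=X\cap\cB_R$ consider the smooth functions
$$
h(z):=\int_{\bB_r}|\Phi(z+a)|^2\,da,\qquad
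U(z):=\int_T\log\Big(1+\frac{|z-y|^2}{r^2}\Big)|\Phi(y)|^2\,dy.
$$
The function $h$ is the squared norm of a holomorphic mapping with values in $L^2(\bB_r)$, so $\log h$ is psh where $h>0$. On $K$ we have $0\leq U\leq L$. The eigenvalues of the Levi form of $z\mapsto\log(r^2+|z-y|^2)$ are at least $r^2/(r^2+|z-y|^2)^2$, which is at least $1/(4r^2)$ when $|z-y|\leq r$. Hence, at a point $z\in K$, those of $U$ are at least $h(z)/(4r^2)$.

Let $w(z):=1-|z|^2/R^2$. On $\bB_R$ the eigenvalues of the Levi form of $-\log w$ are at most $1/(R^2w^2)$. The continuous function $hw^2e^{U/L}$ attains its maximum on $K$ at a point $z_0$ where $h>0$ and $w>0$. Its logarithm
$$
\log h+U/L+2\log w
$$
is not strictly psh at $z_0$, by the maximum principle applied on a non-constant holomorphic disc in $X$ centred at $z_0$. Therefore
$$
\frac{h(z_0)}{4r^2L}\leq\frac{2}{R^2w(z_0)^2},
$$
and the maximum is at most $8eLr^2/R^2$. Since $w(x)^2\geq9/16$ and $128e/9<40$, the lemma follows.
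\end{proof}

\begin{lemma}\label{lem:degree}
Let $X$ be an irreducible curve of $\C^2$ and let $d\geq2$ be an integer. Let $\Phi\not\equiv0$ be holomorphic on a connected open neighbourhood $\Omega$ of $X$, with $\Phi=0$ on $X$. Assume that there are sequences $R_\nu\to\infty$ and $r_\nu>0$ such that
\begin{enumerate}
\item[(i)] $(X\cap\bB_{R_\nu})+\bB_{r_\nu}$ is contained in $\Omega$, and $|\Phi|\leq1$ on this set;
\item[(ii)] $r_\nu R_\nu^{1-1/d}\to\infty$.
\end{enumerate}
Then $X$ is the image of a polynomial mapping $\C\to\C^2$ of degree less than $d$. In particular $\deg X<d$.
\end{lemma}

\begin{proof}
Let $F$ be a reduced equation of $X$. Write $\Phi=F^j\Phi_1$, where $j\geq1$ and $\Phi_1$ is holomorphic on $\Omega$ and not identically zero on $X$. Choose a regular point $p$ of $X$ with $\Phi_1(p)\neq0$. Let $\gm:S\to X$ be the universal covering of the normalization of $X$, followed by the normalization mapping. We can take $S=\Delta$ or $S=\C$, and $\gm(0)=p$.

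The vector field $\xi:=(\partial F/\partial z_2,-\partial F/\partial z_1)$ is tangent to $X$, so $\xi\circ\gm=\mu\gm'$ for a meromorphic function $\mu$ on $S$. In fact $\mu$ is holomorphic. Indeed, at a point where $\gm$ parameterizes a branch of multiplicity $m$, the derivative $\gm'$ vanishes to order exactly $m-1$. The multiplicity of $F$ is at least $m$, so $\xi\circ\gm$ vanishes to order at least $m(m-1)\geq m-1$. Thus
$$
b:=(\Phi_1\circ\gm)\,\mu^j
$$
is holomorphic on $S$, and $b(0)\neq0$.

Fix $\nu$ with $R_\nu>|p|$, and write $R,r$ for $R_\nu,r_\nu$. For $x\in X\cap\bB_R$ and a unit vector $v$, the coefficient of $t^j$ in $\Phi(x+tv)$ is $\Phi_1(x)(dF_x(v))^j$. Cauchy's inequality and (i) give $|\Phi_1(x)|\,|\xi(x)|^j\leq r^{-j}$. Hence
\begin{equation}\label{eq:speed}
|b|^{1/j}\,|\gm'|\leq1/r\quad\mbox{on }\{|\gm|<R\}.
\end{equation}
Let $D$ be the connected component of $\{|\gm|<R\}$ containing $0$. It is simply connected by the maximum principle, and it is not $\C$ by Liouville's theorem. Let $\omg:\Delta\to D$ be a biholomorphism with $\omg(0)=0$.

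\begin{claim}\label{claim:radius}
We have $|\omg'(0)|\geq|b(0)|^{1/j}\,r\,(R-|p|)$.
\end{claim}

\begin{proof}
We adapt a classical argument of Osserman \cite{Oss}. Let $\Gamma:=\gm\circ\omg$. By (\ref{eq:speed}),
$$
\log|\Gamma'|\leq\log|\omg'|-\log r-\frac1j\log|b\circ\omg|\quad\mbox{on }\Delta.
$$
The left-hand side is subharmonic, while the right-hand side is superharmonic and finite at $0$. So the left-hand side has a least harmonic majorant, and this majorant does not exceed the right-hand side. Write it as $\log|g'|$, where $g$ is holomorphic on $\Delta$, has no critical point, and $g(0)=0$. Then
\begin{equation}\label{eq:g}
|\Gamma'|\leq|g'|\quad\mbox{and}\quad|g'(0)|\leq\frac{|\omg'(0)|}{r\,|b(0)|^{1/j}}.
\end{equation}
Let $\rho$ be the largest radius for which there is a holomorphic mapping $\sgm:\Delta_\rho\to\Delta$ with $\sgm(0)=0$ and $g\circ\sgm={\rm id}$. The Schwarz lemma gives $\rho\leq|g'(0)|$. By (\ref{eq:g}) it remains to prove that $\rho\geq R-|p|$.

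Suppose that $\rho<R-|p|$. The mapping $\Gamma\circ\sgm$ is $1$-Lipschitz, so it extends continuously to $\overline{\Delta}_\rho$, with values in $X\cap\bB_R$. Let $x$ be its value at a boundary point $\zeta$. The normalization mapping is finite and $S$ covers its source. Hence $x$ has an open neighbourhood $N\Subset\bB_R$ such that every connected component of $\gm^{-1}(N)$ is relatively compact in $S$. The intersection of $\Delta_\rho$ with a small disc centred at $\zeta$ is mapped by $\omg\circ\sgm$ into one such component, whose closure is a compact subset of $D$.

By compactness of the boundary circle, $\sgm(\Delta_\rho)$ is relatively compact in $\Delta$. So $\sgm'=1/(g'\circ\sgm)$ is bounded, and $\sgm$ extends continuously to $\overline\Delta_\rho$ with values in $\Delta$. Near each boundary point it coincides with a local inverse of $g$. It therefore extends to a larger disc, contrary to the choice of $\rho$.
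\end{proof}

By Claim \ref{claim:radius} and Koebe's one-quarter theorem, $D$ contains the disc $\Delta_{t_\nu}$, where
$$
t_\nu:=\tfrac14\,|b(0)|^{1/j}\,r_\nu\,(R_\nu-|p|).
$$
Hypothesis (ii) gives $R_\nu/t_\nu^d\to0$. In particular $t_\nu\to\infty$, so $S=\C$. Since $|\gm|<R_\nu$ on $\Delta_{t_\nu}$, Cauchy's inequalities show that the Taylor coefficients of $\gm$ of order at least $d$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We may assume that $X$ and $Y$ are disjoint and that $\deg Y\geq\deg X$. Suppose that the estimate fails. Then there is a sequence $R_\nu\to\infty$ such that the numbers $r_\nu:=\min(1,\frac12\dlt_{X,Y}(R_\nu))$ satisfy
\begin{equation}\label{eq:fail}
r_\nu R_\nu^{1-1/d}\to\infty.
\end{equation}

We first find $\beta>0$ such that
\begin{equation}\label{eq:beta}
\beta<1-\frac1{\deg Y}\quad\mbox{and}\quad r_\nu\geq R_\nu^{-\beta}\ \mbox{ for large }\nu.
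\end{equation}
If $\deg Y>d$, we take $\beta=1-1/d$. Otherwise both curves are algebraic of degree $d$. For large $R$ the function $\dlt_{X,Y}$ is then positive, non-increasing and semi-algebraic, so it is asymptotic to $aR^{-q}$ for some $a>0$ and $q\geq0$. By (\ref{eq:fail}) we have $q<1-1/d$, and any $\beta$ with $q<\beta<1-1/d$ will do.

By (\ref{eq:beta}) we can choose $\kp>1/\deg Y$ and $\ve>0$ with $\kp+\beta(1+\ve)<1$. Let $\Phi$ be given by Lemma \ref{lem:growth}. Let $\nu$ be large, and write $R,r$ for $R_\nu,r_\nu$. The set $(X\cap\cB_R)+\cB_r$ is contained in $\{|z|\leq2R,\ \dist(z,Y)\geq r\}$. Take $x\in X\cap\cB_{R/2}$ and $z\in\bB_{r/2}(x)$. The mean value inequality on $\bB_{r/2}(z)$, followed by Lemmas \ref{lem:mean} and \ref{lem:growth}, gives
$$
|\Phi(z)|^2\leq\frac{C_1}{r^4}\int_{\bB_r(x)}|\Phi|^2
\leq C_2\,\frac{R^{2\kp-2}}{r^{2+2\ve}}\,\log\Big(1+\frac{9R^2}{r^2}\Big)
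\leq C_3\,R^{2(\kp+\beta(1+\ve)-1)}\log R,
$$
with constants independent of $\nu$, $x$ and $z$. The last expression tends to $0$ as $\nu\to\infty$.

Consequently $\Phi$ vanishes on $X$, and $|\Phi|\leq1$ on $(X\cap\bB_{R_\nu/2})+\bB_{r_\nu/2}$ for large $\nu$. By (\ref{eq:fail}), Lemma \ref{lem:degree} applies with $\Omega=\C^2\setminus Y$ and the sequences $R_\nu/2$ and $r_\nu/2$. It gives $\deg X<d$, a contradiction.
\end{proof}

\section{Main results: general case}

We begin with the complete statement for hypersurfaces.

\begin{theorem}\label{thm:hyp}
Let $X,Y$ be hypersurfaces of $\Cn$.
\begin{enumerate}
\item[(i)] If $X\cup Y$ is not flat, then $\dist(X,Y)=0$. More precisely, $\dlt_{X,Y}(R)=O(R^{-\alpha})$ for some $\alpha>0$.
\item[(ii)] If neither $X$ nor $Y$ is flat, then $\dlt_{X,Y}(R)=O(R^{-1/2})$.
\item[(iii)] If each of $X,Y$ has an irreducible component of degree at least $d$, where $d\geq2$ is an integer, then $\dlt_{X,Y}(R)=O(R^{-1+1/d})$.
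\end{enumerate}
\end{theorem}

By Proposition \ref{prop:ex} (iii), no single exponent $\alpha$ works in (i). The reduction to the plane uses the following lemma of Bertini type.

\begin{lemma}\label{lem:slice}
Let $X$ be an irreducible hypersurface of $\Cn$, $n\geq3$, of degree at least an integer $d$. Assume that the last coordinate axis meets $X$ transversally at a regular point $p$. For $u\in\C^{n-2}$ let $\Pi_u$ be the plane $\{(t,tu,y):t,y\in\C\}$. Then, for $u$ outside a proper algebraic subset, the irreducible component of $X\cap\Pi_u$ through $p$ has degree at least $d$.
\end{lemma}

\begin{proof}
Near $p$, the hypersurface $X$ is a graph $z_n=h(z_1,\dots,z_{n-1})$, and $X\cap\Pi_u$ is the graph $y=h(t,tu)$. Consider the power series in $t$
$$
t^i\,h(t,tu)^j,\qquad i+j<d,
$$
whose coefficients are polynomials in $u$. If they are linearly independent over the field $\C(u)$, then some maximal minor of their matrix of coefficients is a non-zero polynomial. For $u$ outside its zero set they are independent over $\C$, which is the desired conclusion.

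Otherwise there is a non-zero polynomial $Q(u,t,y)$, of degree less than $d$ in $(t,y)$, such that $Q(u,t,h(t,tu))=0$. Substituting $t=z_1$, $u=(z_2,\dots,z_{n-1})/z_1$, $y=z_n$ and clearing denominators, we obtain a non-zero polynomial which vanishes on a non-empty open subset of $X$, hence on $X$. So $X$ is algebraic. Let $F$ be an irreducible polynomial defining it.

The polynomial $F(t,tu,y)$ has degree $\deg X$ in $(t,y)$. It is not divisible by $t$, because $X$ does not contain the last axis. It is thus irreducible, since the substitution identifies $\C[u,t,y][1/t]$ with $\C[z][1/z_1]$. As $Q$ vanishes on a non-empty open subset of its zero set, $F(t,tu,y)$ divides $Q$. This gives $\deg X<d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
We may assume throughout that $X$ and $Y$ are disjoint.

\smallskip\noindent
$\bullet$ \emph{Proof of} (iii). We may assume that $X$ and $Y$ are irreducible, and by Theorem \ref{thm:plane} that $n\geq3$. Neither is contained in a hyperplane. So each of the conditions $q-p\in T_pX$ and $q-p\in T_qY$ defines a proper analytic subset of the connected manifold of pairs $(p,q)\in X_{\rm reg}\times Y_{\rm reg}$. Hence some line meets both $X$ and $Y$ transversally at regular points. Take it as the last coordinate axis. By Lemma \ref{lem:slice} there is a plane $\Pi_u$ in which both $X$ and $Y$ contain an irreducible curve of degree at least $d$. We conclude by Theorem \ref{thm:plane}.

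\smallskip\noindent
$\bullet$ \emph{Proof of} (ii). If both $X$ and $Y$ have a component of degree at least $2$, we apply (iii). Otherwise one of them contains two non-parallel hyperplanes. We may then assume that $X\supset\{z_1z_2=0\}$ and that $Y$ contains a point $q$ of the plane $\C^2\times0$. Let $G$ be the restriction to this plane of an equation of $Y$, and let $r:=\dlt_{X,Y}(R)$. The function $G$ has no zero in $\Delta_R\times\Delta_r$, nor in $\Delta_r\times\Delta_R$. So the Taylor series of $1/G$ at the origin converges on both bidiscs. Domains of convergence are logarithmically convex, so it converges on $\Delta_{\sqrt{rR}}\times\Delta_{\sqrt{rR}}$. This bidisc cannot contain $q$, whence $r\leq|q|^2/R$.

\smallskip\noindent
$\bullet$ \emph{Proof of} (i). Suppose first that $\dist(X,Y)>0$. Theorem \ref{thm:cyl}, applied to $\Omega=\Cn\setminus Y$ and $Z=X$, shows that $Y$ is invariant under a linear hyperplane, that is, $Y$ is flat. Likewise $X$ is flat. As they are disjoint, $X\cup Y$ is flat. This proves the first assertion.

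For the second one, by (ii) and by symmetry, we may assume that $X$ is flat and contains $\Pi:=\{z_n=0\}$. Then $\Pi\cup Y$ is not flat, so $\dist(\Pi,Y)=0$. Let $v:=(0,\dots,0,1)$, and consider the function $\rho_v$ of the domain $\Cn\setminus Y$. The restriction of $-\log\rho_v$ to $\Pi$ is psh and unbounded above. Its maximum $M(R)$ on $\Pi\cap\cB_R$ is an unbounded non-decreasing convex function of $\log R$. Hence $M(R)\geq\alpha\log R$ for some $\alpha>0$ and all large $R$. Finally $\dlt_{X,Y}(R)\leq e^{-M(R)}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f:\Cn\to\C$ be an entire function which is not a function of one variable. Then any two non-empty levels of $f$ are at distance zero. Moreover, there is a set $E$ with at most one element, empty when $f$ is a polynomial, such that for all $s,t\notin E$ the levels $X_s,X_t$ are non-empty and
$$
\dlt_{X_s,X_t}(R)=O(R^{-1/2}).
$$
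\end{theorem}

\begin{proof}
Let $E$ be the set of values $t$ for which $X_t$ is empty or flat. Suppose that $E$ contains two values $s\neq t$. Since $X_s$ and $X_t$ are disjoint, we have $X_s\cup X_t=\lambda^{-1}(A)$ for a non-zero linear form $\lambda$ and a discrete set $A\subset\C$. For $a\notin A$, the restriction of $f$ to the hyperplane $\{\lambda=a\}$ omits two values, so it is constant by Picard's theorem. By continuity this holds for every $a$, and $f$ is a function of one variable. Thus $E$ has at most one element.

If $f$ is a polynomial and $t\in E$, then $f-t$ is a constant multiple of a product of factors $\lambda-a_i$ with the same linear form $\lambda$, which is again excluded. The assertions now follow from (i) and (ii) of Theorem \ref{thm:hyp}.
\end{proof}

We end with mappings. Here two levels at positive distance no longer suffice, as $(z_1,z_2z_3)$ shows, but the conclusion of \cite{CGM} on trivial values remains true.

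\begin{theorem}\label{thm:maps}
Let $f:\Cn\to\C^m$, $n\geq m$, be an entire mapping taking the value $c$.
\begin{enumerate}
\item[(i)] If $f$ is bounded on $X_c+\bB_r$ for some $r>0$, then $f=g\circ\pi$, where $\pi:\Cn\to\C^m$ is linear and surjective and $g:\C^m\to\C^m$ is entire.
\item[(ii)] The value $c$ is bi-Lipschitz trivial if and only if $f=g\circ\pi$ as in {\rm(i)} and, for some neighbourhood $\cV$ of $c$, the differential $dg$ is invertible on $g^{-1}(\cV)$, with $dg$ and $(dg)^{-1}$ bounded there.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) An irreducible component $Z$ of $X_c$ has dimension at least $n-m$. For large $M$, the connected set $Z+\bB_r$ lies in a connected component $\Omega$ of $\{|f|<M\}$, which is pseudoconvex. By Theorem \ref{thm:cyl}, $\Omega$ is invariant under a linear subspace $V$ of dimension $n-m$. By Liouville's theorem the derivatives of $f$ in the directions of $V$ vanish on $\Omega$, hence on $\Cn$. We take for $\pi$ the orthogonal projection onto $V^\perp$, identified isometrically with $\C^m$.

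\smallskip
(ii) Let $\Psi$ be a trivialization over $\cV=\bB_\ve(c)$, with bi-Lipschitz constant $L$. Then $f$ is $L$-Lipschitz on $X_\cV$. A segment of length less than $\ve/L$ starting in $X_c$ therefore cannot leave $X_\cV$. So (i) applies, and $\|dg\|\leq L$ on $g^{-1}(\cV)$. Each point of $X_\cV$ lies on an $L$-Lipschitz section $\Psi(x,\cdot)$ of $f$. Taking limits of its difference quotients, we see that each unit vector of $\C^m$ is the image under $df$ of a vector of norm at most $L$. Thus $dg$ is invertible on $g^{-1}(\cV)$, with $\|(dg)^{-1}\|\leq L$.

Conversely, assume that $\|dg\|$ and $\|(dg)^{-1}\|$ are at most $L$ on $g^{-1}(\bB_{2\ve}(c))$. It suffices to trivialize $g$, and then to take the product with $\ker\pi$. Lifts of smooth paths in $\bB_{2\ve}(c)$ have bounded speed, so they exist on the whole parameter interval. Hence $g$ is a covering over this ball, and its sheets are the images of $L$-Lipschitz sections $\sgm_i$. If $t\in\bB_\ve(c)$, the segment argument above shows that the ball of centre $\sgm_i(t)$ and radius $\ve/L$ lies in the $i$-th sheet, and that $g$ is $L$-Lipschitz on it.

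Define $\Psi(\sgm_i(c),t):=\sgm_i(t)$ for $t\in\bB_\ve(c)$. We must compare
$$
D_1:=|\sgm_i(t)-\sgm_j(t')|\quad\mbox{and}\quad D_2:=|\sgm_i(c)-\sgm_j(c)|+|t-t'|.
$$
If $i\neq j$, both are at least $\ve/L$ and they differ by at most $2(L+1)\ve$, so their ratio is bounded above and below. If $i=j$, then $D_1\leq LD_2$. In this case $D_2\leq LD_1$ when $D_1<\ve/L$, and $D_2\leq2\ve\leq2LD_1$ otherwise. Thus $\Psi$ is bi-Lipschitz.
\end{proof}

\end{document}
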